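# The Extinction Threshold of a Reaction-Diffusion Process with Slow Catalysts and an Application to Dynamic Clustering

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A reaction-diffusion process can be described by continuous density fields or by counting reactants on a lattice. The two descriptions may disagree on whether a population lives or dies. Bettelheim and Lehmann [1] found such a disagreement for a population $A$ that reproduces only on a diffusing catalyst $F$ and is limited by pair annihilation. For fast catalysts their simulations agree with a mean-field threshold. For slower catalysts the population persists, in moving clusters, at catalyst densities that fall with the diffusion coefficient $D_F$. They suggested that the clusters search for catalysts, but gave no law for the threshold.

The system without annihilation was taken up in [2, 3]. For that system Kesten and Sidoravicius [4] proved, in every dimension, local extinction at large death rates, and survival at large branching and small death rates. Its almost sure growth rate was studied further in [5, 6], mainly as a function of the diffusion coefficient of $A$. The position of the threshold, in this and related models, has been examined by renormalization group methods and simulation [3, 7, 8]. We know of no earlier determination of its order for slow catalysts, with or without annihilation.

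We prove that, in every dimension $d$ and under the conditions of Section 2.2, the threshold density is of order

$$
\Big(\min\Big\{\frac1{D_F},\ \log\frac1{k_2D_F}\Big\}\Big)^{-d/m}.
$$

Here $k_2$ is the annihilation rate, and $m$ is the least number of catalysts on one site that can support growth. The upper and lower bounds agree up to a constant factor. We also exhibit a range of parameters in which the population survives while occupying an arbitrarily small fraction of space.

## 2 The Reaction-Diffusion System

### 2.1 The microscopic model

Write $|\cdot|$ for the maximum norm, $B(x,r)=\{y\in\mathbb Z^d:|y-x|\le r\}$, and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, the sum being over nearest neighbours.

The catalysts form a stationary Poisson system of independent random walks, with density $\rho$ and generator $D_F\Delta$. Their number at site $x$ and time $t\in\mathbb R$ is $F_t(x)$. The reactants, counted by $A_t(x)$, move with generator $D_A\Delta$ and undergo the reactions of [1]:

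1. $A+F\to A+A+F\quad(k_1)$
2. $A+A\to\emptyset\quad(k_2)$
3. $A\to\emptyset\quad(k_3)$

At a site with $n$ reactants the three rates are $k_1nF_t(x)$, $k_2n(n-1)$ and $k_3n$. The initial population has finite size $|A_0|$. It *survives* if $A_t\ne0$ for all $t$. We write $P^F$ and $E^F$ for probability and expectation given the catalysts.

The number of catalysts visiting a site in bounded time is Poisson, so almost surely $\sup_{s\le t}F_s(x)=O(\log(2+|x|))$. By the Feynman–Kac formula, the system with $k_2=0$ then makes a finite expected number of transitions in bounded time. The system with $k_2>0$ is obtained from it by deleting uniformly chosen pairs, together with their future descendants. Both are therefore well defined.

### 2.2 Results for slow catalysts

In the density field approach the catalyst becomes uniform, and the threshold is $\rho=k_3/k_1$ for every $D_F$. To state the microscopic result, put

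$$
G=(k_3-D_A\Delta)^{-1}(0,0),\qquad T=\frac1{D_F},\qquad R=\min\Big\{T,\ \log\frac T{k_2}\Big\},
$$

with $R=T$ when $k_2=0$. Fix $d\ge1$, positive rates $D_A,k_1,k_3$, and an integer $m\ge2$. Positive constants $c,C$ depend only on these, and may change from line to line.

**Theorem 1.** *There are $c,C$ such that the following holds for all $0<D_F\le c$ and $0\le k_2\le1$.*

*(a) Suppose $(m-1)k_1G<1$ and $\rho\le cR^{-d/m}$. Then every finite population dies out almost surely.*

*(b) Suppose $mk_1G>1$, $k_2\log(1/D_F)\le c$ and $\rho\ge CR^{-d/m}$. Then, for almost every $F$, every nonempty finite population survives with positive $P^F$-probability.*

If $1/(k_1G)$ exceeds 1 and is not an integer, both parts apply with $m=\lceil1/(k_1G)\rceil$. Without annihilation the critical density is then of order $D_F^{d/m}$. With annihilation this power law crosses over to a logarithmic one as $D_F$ decreases. In the latter case we do not claim monotonicity in $\rho$, only that every transition lies between the two bounds.

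For the values $d=2$, $D_A=6$, $k_1=13$, $k_3=8$ used in [1],

$$
k_1G=\frac{13}{32}\sum_{n\ge0}\binom{2n}{n}^2\Big(\frac3{16}\Big)^{2n}\in(0.48,\,0.5).
$$

Thus $m=3$, and the threshold is of order $R^{-2/3}$ for small $D_F$ and $k_2$ as above.

**Theorem 2.** *Suppose $(m-1)k_1G<1$ and $0<k_2\le c$. For all $\rho,D_F>0$ and every finite initial population,*

$$
\limsup_{t\to\infty}\ \sup_xP(A_t(x)>0)\le C\rho^m\Big(\log\frac1{k_2}\Big)^d\Big(1+D_F\log\frac1{k_2}\Big).
$$

The mechanism can be described informally. A group of $m$ catalysts is an oasis, in the language of [7, 9], and it lasts for a time of order $T$. A colony on it advances at most a distance of order $T$. The colony also holds only about $1/k_2$ reactants per site, and a migrant's chance of survival decays exponentially with distance. This limits its reach to order $\log(T/k_2)$. Survival requires another oasis within reach, that is, $\rho^mR^d\gtrsim1$. Hopping between static oases was studied by Missel and Dahmen [9].

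We do not obtain matching bounds when $1/(k_1G)$ is an integer, when a single catalyst supports growth, or when $D_F<e^{-c/k_2}$.

## 3 Fundamentals of the Approach

### 3.1 Sparse sets and lattice animals

Oases have long-range correlations, since the same catalysts can meet again. We deal with this by a lemma that needs information only on very thin sets. Its proof is a tree renormalization of the kind used for random interlacements [10]. For independent weights, bounds of this type go back to [11].

Let $\nu=d+1$. An *animal* is a finite subset of $\mathbb Z^\nu$ connected by steps of length 1 in the maximum norm. At most $C^n$ animals of size $n$ contain a given point. Walking around a spanning tree shows that such an animal meets at most $C(1+n/L)$ cubes of a grid of side $L$.

We say that a statement holds *for all large animals* if, almost surely, each point belongs to only finitely many animals violating it. A finite set $S\subset\mathbb Z^\nu$ is *sparse* if

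$$
\sum_{z'\in S\setminus\{z\}}|z-z'|^{-1/4}\le\tfrac12\qquad\text{for every }z\in S.
$$

In particular, its points are at distance at least 16. Put $p=6\nu+2$.

**Lemma 1.** *Let $W_z\ge0$ satisfy $E\prod_{z\in S}W_z^p\le1$ for every sparse $S$. Then $\sum_{z\in\Gamma}W_z\le C|\Gamma|$ for all large animals $\Gamma$.*

*In particular, if a random set $\mathcal B$ satisfies $P(S\subset\mathcal B)\le q^{|S|}$ for every sparse $S$, then $|\Gamma\cap\mathcal B|\le Cq^{1/p}|\Gamma|$ for all large animals.*

*Proof.* It suffices to consider animals containing 0. Let $K=2(\nu+1)$, and let $h\ge h_0$ be a power of 2. Use nested grids with sides

$$
L_0=1,\qquad L_1=h^2,\qquad L_{j+1}=L_j^{\nu+1}\quad(j\ge1).
$$

A site is bad if $W_z\ge h$. A cube of level $j+1$ is bad if it contains $K$ bad cubes of level $j$ at mutual distances at least $(4K)^4L_j$.

Following this definition downwards, a bad cube of level $j$ yields a set of $K^j$ bad sites. For this set the sum defining sparseness is at most $\frac14\sum_{i\ge0}K^iL_i^{-1/4}$, so the set is sparse if $h_0$ is large. The number of possible sets is at most

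$$
\prod_{i=1}^jL_i^{\nu K^{j-i+1}}\le h^{4\nu K^j}.
$$

By Markov's inequality, each consists of bad sites with probability at most $h^{-pK^j}$. Hence the probability that a bad cube of level $j$ comes within distance $L_{j+1}$ of 0 is at most $3^\nu h^{-2K^j}$. This is summable over $j$ and $h$, so almost surely only finitely many of these events occur.

Let $n=|\Gamma|$ be large. For each $h$ choose $J$ with $L_J\le n<L_{J+1}$. No bad cube of level $J$ meets $\Gamma$. Every bad site of $\Gamma$ therefore lies in a bad cube of some level $j<J$ whose parent is not bad. In such a parent a maximal separated family of bad children has fewer than $K$ members, so the bad children cover at most $CL_j^\nu$ sites. It follows that

$$
\#\{z\in\Gamma:W_z\ge h\}\le Cn\sum_{j\ge0}\frac{L_j^\nu}{L_{j+1}}\le\frac{Cn}{h^2}.
$$

Multiply by $2h$ and sum over $h$. Weights below $h_0$ contribute at most $h_0n$. For the last assertion take $W=q^{-1/p}\mathbf 1_{\mathcal B}$. ∎

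### 3.2 When oases are rare

For an integer $\ell\ge1$, the *block* $b=(z,n)\in\mathbb Z^d\times\mathbb Z$ is

$$
(\ell z+[0,\ell)^d)\times[nT,(n+1)T).
$$

Put $u=\rho^m\ell^d$. Distances between blocks are distances between their indices.

Fix an integer $r\ge1$, to be chosen in Lemma 4. Let $N(x,t)$ be the number of ordered $m$-tuples of distinct catalysts in $B(x,r)$ at time $t$. Call a block *crowded* if $N>0$ somewhere in it, and put

$$
Y_b=\frac1T\int_{nT}^{(n+1)T}\sum_{x\in\ell z+[0,\ell)^d}N(x,t)\,dt.
$$

In the next two proofs time is measured in units of $T$. The catalysts then have the transition kernel $\pi_t$ of $\Delta$. For $E\subset\mathbb Z^d$,

$$
\Big(\sum_{x\in E}\pi_t(x)^m\Big)^{1/m}\le C\big(1+t+\operatorname{dist}(0,E)\big)^{-1/4}.\tag{1}
$$

Indeed, since $m\ge2$, the left side is at most $\pi_{2t}(0)^{1/2}\le C(1+t)^{-1/4}$. By Chebyshev's inequality it is also at most $2dt/\operatorname{dist}(0,E)^2$, which covers the case $t<\operatorname{dist}(0,E)$.

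**Lemma 2.** *For each $\theta>0$ there is $u_0>0$ such that, if $\ell\ge r$ and $u\le u_0$, then for all large animals*

$$
\sum_{b\in\Gamma}\big(Y_b+\mathbf 1\{b\text{ is crowded}\}\big)\le\theta|\Gamma|.
$$

*Proof.* Put $\bar\pi_t(x)=\sum_{|y|\le2r}\pi_t(x+y)$. For $t_1<\dots<t_n$,

$$
E\prod_iN(x_i,t_i)\le\prod_i\Big((2r+1)^d\rho+m\sum_{j<i}\bar\pi_{t_i-t_j}(x_i-x_j)\Big)^m.\tag{2}
$$

To see this, partition the $mn$ entries of the tuples according to which catalyst fills them, and apply the Poisson moment formula. A catalyst's first entry contributes $(2r+1)^d\rho$. By the Markov property, each later entry contributes at most the factor $\bar\pi$ joining it to that catalyst's previous entry. The partition is determined by the predecessor, if any, of each entry, so all these terms occur in the expansion of the right side.

Group the blocks into cubes of $L^\nu$ blocks, indexed by $z\in\mathbb Z^\nu$. Let $W_z$ be $L^{-1}$ times the sum of $Y_b$ over cube $z$. For sparse $S$, expand $E\prod_{z\in S}W_z^p$. This gives $p$ space-time points in each cube, with sites summed and times averaged uniformly over intervals of length $L$.

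Fix the times, apply (2), and sum over the sites, beginning with the latest. By Minkowski's inequality and (1), the sum over $x_i$ is at most

$$
C\Big((uL^d)^{1/m}+L^{-1/4}+{\sum_j}'(1+|t_i-t_j|)^{-1/4}\Big)^m,
$$

uniformly in the earlier sites. The primed sum runs over the other points of the same cube. The term $L^{-1/4}$ accounts for all other cubes: the cube $z'$ contributes at most $C(L|z-z'|)^{-1/4}$, and $S$ is sparse.

The time average now factorizes over the cubes. Bounding the product of the $p$ factors in one cube by the mean of their $p$-th powers gives

$$
E\prod_{z\in S}W_z^p\le\zeta^{p|S|},\qquad\zeta^p=C\big((uL^d)^p+L^{-1/4}\big).
$$

The cubes meeting a large animal $\Gamma$ form an animal of size at most $C|\Gamma|/L$. Lemma 1 therefore gives

$$
\sum_{b\in\Gamma}Y_b\le C\zeta|\Gamma|.\tag{3}
$$

It remains to count blocks that are crowded only briefly. At the first time a block is crowded, select by a fixed rule $m$ catalysts responsible for this. Call the block *fleeting* if one of them jumps within a further time $\tau\le1$.

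Let $I_b(t)\in\{0,1\}$ record the first such jump. Its compensator $\Lambda_b$ is at most $2dm\tau$. Since $\ell\ge r$, different blocks of a sparse set cannot record the same jump. Thus

$$
\prod_{b\in S}\tau^{-I_b}e^{-(1/\tau-1)\Lambda_b}
$$

is a martingale starting at 1, and all blocks of $S$ are fleeting with probability at most $(e^{2dm}\tau)^{|S|}$. By Lemma 1, a large animal has at most $C\tau^{1/p}|\Gamma|$ fleeting blocks.

If $b$ is crowded but not fleeting, then $Y_b+Y_{b'}\ge\tau$, where $b'$ is the next block in time. Applying (3) to the union of $\Gamma$ and its time shift bounds the number of these blocks by $C\zeta|\Gamma|/\tau$. Choose first $\tau$ small, then $L$ large, and finally $u_0$ small. ∎

### 3.3 When oases are common

Call a block with time index $n$ *fertile* if $m$ catalysts rest at one of its sites throughout $[nT,(n+2)T]$.

**Lemma 3.** *There is $u_1$ such that, if $u\ge u_1$, all large animals $\Gamma$ contain at most $|\Gamma|/16$ blocks that are not fertile.*

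*Proof.* For sparse $S$, let $X$ count the triples formed by a block of $S$, one of its sites, and a set of $m$ catalysts resting there for the required time. Then $EX=|S|ue^{-4dm}/m!$.

Janson's inequality [12, Theorem 2.14] concerns the number $X$ of members of a family of sets that are contained in a random set with independently chosen elements. It gives

$$
P(X=0)\le\exp\big(-(EX)^2/(2\Sigma)\big),
$$

where $\Sigma$ is the expected number of ordered pairs of counted members that intersect, identical pairs included. It applies to our Poisson process by cutting the relevant set of trajectories, which has finite intensity, into cells of vanishing intensity.

Sorting pairs by the number $i$ of shared catalysts gives

$$
\Sigma\le\sum_{b,b'\in S}\ \sum_{x,x'}\ \sum_{i=1}^m\rho^{2m-i}\pi_{|n-n'|}(x'-x)^i,
$$

where $x,n$ refer to $b$ and $x',n'$ to $b'$. For $u\ge1$, Hölder's inequality and (1) give

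$$
\sum_{x'}\rho^{m-i}\pi_{|n-n'|}(x'-x)^i\le Cu^{1-1/m}(1+|b-b'|)^{-1/4}.
$$

Hence $\Sigma\le C|S|u^{2-1/m}$ and $P(X=0)\le\exp(-c|S|u^{1/m})$. Lemma 1 finishes the proof. ∎

## 4 Extinction

Throughout this section $(m-1)k_1G<1$.

### 4.1 Decay away from the oases

Let $F^\circ_t(x)=F_t(x)\mathbf 1\{N(x,t)=0\}$, and put

$$
V=k_1(F-F^\circ),\qquad\mathcal H_t=D_A\Delta+k_1F^\circ_t-k_3.
$$

Since $m\ge2$, we have $F^\circ\le m-1$, $V\le k_1N$ and $V^2\le2k_1^2N$.

Let $U(s,x;t,y)$ be the Feynman–Kac kernel of $\mathcal H_t+V$. When $k_2=0$ it is the mean number of descendants at $(y,t)$ of a reactant at $(x,s)$. Let $U^\circ$ be the kernel of $\mathcal H_t$. The next lemma combines the classical Birman–Schwinger argument with an exponential weight of Agmon type.

**Lemma 4.** *There are $r\ge1$ and $a\in(0,1]$, depending only on the fixed parameters, such that*

$$
U(s,x;t,y)\le\sup_\gamma\exp\Big(\int_s^tV(\gamma_v,v)\,dv-a(t-s)-aJ(\gamma)\Big),\tag{4}
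$$

$$
U^\circ(s,x;t,y)\le e^{-a(t-s)-a|x-y|}.\tag{5}
$$

*Here $\gamma$ runs over nearest-neighbour paths from $(x,s)$ to $(y,t)$, and $J(\gamma)$ is the number of jumps. Several jumps at one instant are allowed.*

*Proof.* Choose $0<k'<k_3$ so that the kernel $G'$ of $(k'-D_A\Delta)^{-1}$ satisfies $(m-1)k_1G'(0)<1$. This kernel is summable and maximal at 0. Choose $r$ with

$$
(m-1)k_1\Big(G'(0)+\sum_{|y|>r}G'(y)\Big)\le1.
$$

If $F^\circ_t(x)>0$, then $B(x,r)$ contains at most $m-1$ catalysts, so $\sum_yG'(x-y)k_1F^\circ_t(y)\le1$. By the Schur test, $\sqrt{k_1F^\circ_t}\,G'\sqrt{k_1F^\circ_t}$ has norm at most 1. Equivalently, $k_1F^\circ_t\le k'-D_A\Delta$ as quadratic forms.

Choose $a\le1$ with $a+2dD_A(\cosh a-1)\le k_3-k'$. If $\psi$ changes by at most $a$ between neighbours, then for finitely supported $f$,

$$
\langle f,e^\psi\mathcal H_te^{-\psi}f\rangle\le-a\|f\|_2^2.\tag{6}
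$$

Kill the walk outside a finite box. Let $\psi(z,v)$ be the supremum of $\int_v^tV-aJ$ over paths in the box from $(z,v)$ to $(y,t)$. This function changes by at most $a$ between neighbours and is Lipschitz in $v$. Since a path may begin by waiting, $\partial_v\psi\le-V$ almost everywhere.

By (6), the function $f_v=e^{\psi(\cdot,v)}U(s,x;v,\cdot)$ satisfies $\partial_v\|f_v\|_2^2\le-2a\|f_v\|_2^2$. As $\psi(y,t)=0$, this gives (4) in the box, and we let the box grow. The same argument with $V=0$ gives (5). ∎

Now take

$$
\ell=\Big\lceil\min\Big\{T,\ \frac{16}a\log\frac T{k_2}\Big\}\Big\rceil.\tag{7}
$$

Then $\log T\le\ell\le CR$. By the choice of $c$ in Theorem 1(a), Lemma 2 holds with as small a fixed $\theta\le1$ as we need. Fix a realization of $F$ for which its conclusion is true. The *trace* of a path is the animal formed by the blocks it visits.

### 4.2 Reach limited by the lifetime of an oasis

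Suppose the minimum in (7) is $T$. Consider a path from a fixed site, of duration $t\ge T$ and with $J$ jumps. Cutting it into pieces of duration at most $T$ with at most $\ell$ jumps shows that its trace satisfies

$$
t/T\le|\Gamma|\le C(t+J)/T.
$$

For large $t$, uniformly in the path,

$$
\int_0^tV(\gamma_v,v)\,dv\le k_1T\sum_{b\in\Gamma}Y_b\le C\theta(t+J)\le\frac a2(t+J).
$$

By (4), $\sum_yU(0,x;t,y)\le Ce^{-at/2}$ for large $t$. Annihilation only removes reactants, so the population dies out.

### 4.3 Reach limited by overcrowding

Suppose the minimum in (7) is the second term. Then $k_2>0$, $\ell\le2T$ and $Te^{-a\ell/16}\le k_2$.

Let $\Gamma$ be an animal of large size $n$ containing the block of an initial reactant. Let $\mathcal E_\Gamma$ be the event that some line of descent, followed from time 0 to some later time, has trace $\Gamma$. We shall prove

$$
P^F(\mathcal E_\Gamma)\le2^{|A_0|}e^{Cn-c\ell n}.\tag{8}
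$$

For large $T$ this is summable over $\Gamma$, because $\ell\ge\log T$. Survival would make infinitely many of these events occur, so (8) completes the proof of Theorem 1(a).

**A line must travel far from the oases.** Let $\mathcal C$ consist of the blocks within distance 1 of $\Gamma$ that have no crowded block within distance 1. Let $f(x,t)$ be the indicator of their union. Define

$$
O_t=\int_0^t\sum_xf(x,s)A_s(x)\,ds+\#\{\text{jumps of reactants from points with }f=1\text{ up to time }t\}.
$$

Let $\Gamma^+$ consist of the blocks within distance 2 of $\Gamma$. Applying Lemma 2 to $\Gamma^+$, with $\theta\le25^{-\nu}/2$, shows that at least $n/2$ blocks of $\Gamma$ have their entire neighbourhood of radius 1 in $\mathcal C$. Select $cn$ of them with disjoint neighbourhoods.

A line with trace $\Gamma$ visits each selected block and, with at most one exception, later leaves its neighbourhood. Leaving requires $\ell$ jumps or a time $T\ge\ell/2$. Hence

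$$
O_\infty\ge c\ell n\quad\text{on }\mathcal E_\Gamma.\tag{9}
$$

**An exponential moment.** Let $C_1=8dD_A+2$ and

$$
w(x,s)=C_1\eta\int_s^\infty\sum_ye^{a(t-s)/2}U^\circ(s,x;t,y)f(y,t)\,dt.
$$

Then $\partial_sw+\mathcal H_sw+\frac a2w+C_1\eta f=0$. By (5), $w\le C\eta$. Fix $\eta\in(0,1]$ so small that $w\le1$ and $k_1(m-1)w\le a/2$.

Consider $\Phi_t=e^{\eta O_t}\prod_x(1+w(x,t))^{A_t(x)}$. We use $e^\eta-1\le2\eta$ for the jumps, and $1-(1+w)^{-2}\ge3w/4$ for annihilation. The drift of $\Phi$, divided by $\Phi$, is then at most

$$
\sum_x\frac A{1+w}\Big[\partial_tw+\mathcal H_tw+k_1F^\circ w^2+C_1\eta f\Big]+\sum_xw\Big[VA-\frac34k_2A(A-1)\Big].
$$

The first bracket is nonpositive. The second is at most $V+V^2/(3k_2)\le CN/k_2$, whatever the value of $A$. Since a nonnegative local supermartingale is a supermartingale,

$$
E^Fe^{\eta O_\infty}\le2^{|A_0|}\exp\Big(\frac C{k_2}\int_0^\infty\sum_xwN\,dt\Big).\tag{10}
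$$

The integrand vanishes outside the crowded blocks. A crowded block $b'$ has distance at least 2 from each $b\in\mathcal C$. Their points are therefore separated by at least $\ell|b-b'|/4$ in space or in time. By (5), on $b'$,

$$
w\le C\sum_{b\in\mathcal C}e^{-a\ell|b-b'|/16}.
$$

For $v\in\mathbb Z^\nu$, the sets $\Gamma^+$ and $\Gamma^++v$ can be joined into an animal of size at most $Cn+|v|$. Lemma 2 thus gives $\sum_{b\in\mathcal C}Y_{b+v}\le Cn+|v|$, and

$$
\int_0^\infty\sum_xwN\,dt\le CT\sum_{|v|\ge2}e^{-a\ell|v|/16}(n+|v|)\le CTne^{-a\ell/16}\le Ck_2n.
$$

Together with (9), (10) and Markov's inequality, this proves (8). ∎

## 5 Survival

Throughout this section $mk_1G>1$. Pair annihilation spoils the usual monotone coupling. We use instead estimates on the generator $\mathcal L$ that hold however many reactants and catalysts surround a colony.

### 5.1 Growth of a colony

The quadratic form of $D_A\Delta+mk_1\mathbf 1_{\{0\}}-k_3$, evaluated at $(k_3-D_A\Delta)^{-1}\mathbf 1_{\{0\}}$, equals $mk_1G^2-G>0$. For large $\ell$, its principal Dirichlet eigenvalue in $B(0,3\ell)$ therefore lies in $[\lambda,mk_1]$, with $\lambda>0$ fixed.

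Let $\psi$ be the positive eigenfunction, with $\psi(0)=1$, extended by zero. Then

$$
(D_A\Delta+mk_1\mathbf 1_{\{0\}}-k_3)\psi\ge\lambda\psi\quad\text{on }\mathbb Z^d.\tag{11}
$$

At each site $x\ne0$ of the box, the eigenvalue equation places $\psi(x)/\max_{y\sim x}\psi(y)$ between $D_A/(2dD_A+k_3+mk_1)$ and $2dD_A/(2dD_A+k_3)$. Iterating,

$$
e^{-C_0|x|}\le\psi(x)\le e^{-c_0|x|}\qquad(|x|\le3\ell).\tag{12}
$$

Suppose at least $m$ catalysts rest at $y$. For $M\ge1$, measure the colony at $y$ by

$$
Z=\sum_x\psi(x-y)g(A(x)),\qquad g(n)=M(1-e^{-n/M}).
$$

**Lemma 5.** *There are constants $h\in(0,\frac12]$ and $\eta>0$ such that the following holds when $1/M$ and $k_2M$ are below a suitable constant. Put $H=hM$. For every increasing $\varphi\in C^2[0,\infty)$ with $|\varphi''|\le\eta\varphi'$,*

$$
\mathcal L\varphi(Z)\ge\frac\lambda4Z\varphi'(Z)\quad\text{if }Z\le H,\qquad\mathcal L\varphi(Z)\ge-CZ\varphi'(Z)\quad\text{always}.
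$$

*Proof.* Let $g_+(n)=g(n+1)-g(n)$ and $g_-(n)=g(n)-g(n-1)=e^{1/M}g_+(n)$. Concavity gives

$$
g_+(n)(n'-n)\ge g(n')-g(n),\qquad ng_-(n)\le g(n).
$$

The inequality $s^2e^{-s}\le2(1-e^{-s})$ gives $n(n-1)(g(n)-g(n-2))\le CMg(n)$.

Split the change of $Z$ in each transition into a gain at the site receiving a reactant and a loss at the site losing reactants. Writing $n_x=A(x)$, the total rates of gain and loss are

$$
\mathcal U=\sum_x\psi(x-y)g_+(n_x)\Big[D_A\sum_{x'\sim x}n_{x'}+k_1F(x)n_x\Big],
$$

$$
\mathcal D=\sum_x\psi(x-y)\Big[(2dD_A+k_3)n_xg_-(n_x)+k_2n_x(n_x-1)\big(g(n_x)-g(n_x-2)\big)\Big].
$$

The inequalities above give $\mathcal D\le CZ$ and

$$
\mathcal U-\mathcal D\ge\sum_x\psi(x-y)\big[(D_A\Delta-k_3)g(A)\big](x)+mk_1n_yg_+(n_y)-C(M^{-1}+k_2M)Z.
$$

If $Z\le H$, then $g(n_y)\le hM$. Since $g_+(n)\ge(1-g(n)/M)(1-1/M)$, we get $n_yg_+(n_y)\ge(1-h-1/M)g(n_y)$. Summation by parts and (11) now give

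$$
\mathcal U-\mathcal D\ge\big(\lambda-C(h+M^{-1}+k_2M)\big)Z\ge\lambda Z/2.
$$

A transition changes $Z$ by at most 2. By the mean value theorem,

$$
\mathcal L\varphi(Z)\ge\varphi'(Z)\big(e^{-2\eta}\mathcal U-e^{2\eta}\mathcal D\big).
$$

Both claims follow for small $\eta$. ∎

### 5.2 Passing from one oasis to the next

For a small constant $c_1\le\frac12$, choose

$$
M=\min\{c_1/k_2,\ e^{c_1T}\},\qquad\ell=\lfloor c_1R/(6C_0)\rfloor.
$$

For large $T$ we have $\log(MT)\ge c_1R$, and so $e^{3C_0\ell}\le(MT)^{1/2}$. Once $c_1$ is fixed, a small enough $c$ in Theorem 1(b) makes $M$ exceed any prescribed multiple of $\log T$. A large enough $C$ makes Lemma 3 applicable.

Fix $F$. In each fertile block $b$ choose a resting site $y_b$, and let $Z^b$ measure the colony there. If $b$ has time index $n$, call it *occupied* when $Z^b\ge H/4$ throughout $[(n+1)T,(n+2)T]$.

Choose a constant $r_0$ with $\sum_{|x|>r_0}e^{-c_0|x|}\le h/8$. Since $g\le M$, the inequality $Z^b\ge H/4$ implies $\sum_{x\in B(y_b,r_0)}g(A(x))\ge H/8$. For large $T$ we have $r_0\le\ell$. By (12), for any fertile $b'$ with $|y_b-y_{b'}|\le2\ell$,

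$$
Z^b\ge H/4\quad\Longrightarrow\quad Z^{b'}\ge z_0:=\frac H8e^{-3C_0\ell}\ge c(M/T)^{1/2}.\tag{13}
$$

For a fertile block with time index $n\ge1$, let $\sigma$ be the first time $t\ge nT$ at which $Z^b\notin[z_0,H)$. Say that the block *fails* if either

- (i) $\sigma>(n+1)T$; or
- (ii) $\sigma\le(n+1)T$ and $Z^b_\sigma\ge H$, but $Z^b$ then falls below $H/4$ by time $(n+2)T$.

A block that does not fail is occupied if $Z^b\ge z_0$ throughout $[nT,(n+1)T]$, or if $Z^b_{nT}\ge H$.

**Lemma 6.** *For each $q>0$ the constants can be chosen so that any $j$ fertile blocks, with positive time indices and mutual distances at least 10, all fail with $P^F$-probability at most $q^j$. This holds conditionally on the history up to time $T$.*

*Proof.* We attach to each block a nonnegative supermartingale that starts below $q$ and ends at or above 1 if the block fails.

For (i), take $\varphi(z)=\log(1+\eta z)$. While $z_0\le Z<H$, Lemma 5 gives

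$$
\mathcal L\varphi(Z)\ge\omega:=\frac\lambda4\,\frac{\eta z_0}{1+\eta z_0}.
$$

By (13) and $\log M\le c_1T$,

$$
q_1:=\frac{\varphi(H+1)}{\omega T}\le C\,\frac{\log M}T\Big(1+\sqrt{T/M}\Big)\le C(c_1+T^{-1/2}).
$$

Let $Q^{(1)}_t=q_1$ before time $nT$. From then on, with $t'=\min\{t,\sigma,(n+1)T\}$, put

$$
Q^{(1)}_t=\frac{[\varphi(H+1)-\varphi(Z_{t'})]^+}{\omega T}+\frac{t'-nT}T.
$$

Upward jumps of $Z$ are at most 1, so this is a supermartingale. Its final value is at least 1 in case (i).

For (ii), Lemma 5 with $\varphi(z)=-e^{-\eta z}$ gives $\mathcal Le^{-\eta Z}\le C_2e^{-\eta H/2}$ in every configuration. Put $q_2=(1+2C_2T)e^{-\eta H/4}$. Let $Q^{(2)}$ equal $q_2$, except that if $\sigma\le(n+1)T$ and $Z_\sigma\ge H$, it switches at time $\sigma$ to

$$
e^{\eta H/4-\eta Z_t}+C_2e^{-\eta H/4}\big((n+2)T-t\big).
$$

It is then stopped when $Z<H/4$ or $t=(n+2)T$. The switch is downward, so $Q^{(2)}$ is a supermartingale. Its final value is at least 1 in case (ii).

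Choosing $c_1$ small, and then $T$ and $M/\log T$ large, gives $q_1+q_2\le q$. The process $Q_b=Q^{(1)}+Q^{(2)}$ responds only to transitions affecting $B(y_b,3\ell)$ during $[nT,(n+2)T]$. No transition affects two of the chosen blocks, and the jumps at the deterministic times $nT$ are downward. The product of the $Q_b$ is therefore a supermartingale, and Markov's inequality gives the claim. ∎

### 5.3 Percolation of the occupied blocks

We finish with the contour argument of oriented percolation [13]. Consider the blocks with spatial index $(i,0,\dots,0)$ and time index $n$, where $i+n$ is even. The successors of $(i,n)$ are $(i\pm1,n+1)$. A block with $n\ge1$ is *open* if it is fertile and does not fail. By (13), an open successor of an occupied block is occupied.

Take as sources the blocks $(0,0),(2,0),\dots,(2n_1,0)$. With positive $P^F$-probability, at time $T$ every site of their successors holds at least $M$ reactants. Indeed, one reactant can walk to a catalyst, reproduce there, and have its offspring walk into place, with no other transition occurring. Condition on this event. Since $g(M)\ge H$, every open successor of a source is occupied.

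Let $\mathcal K$ consist of the sources and all blocks reached from them through open successors. If $\mathcal K$ is infinite, the population survives.

Suppose $\mathcal K$ is finite. Represent $(i,n)$ by the diamond $|x-i|+|t-n|\le1$. These diamonds tile the plane. Orient the boundary edges of $\mathcal K$ with $\mathcal K$ on their left. Take the connected component of the boundary containing the lower edges of the sources, and let it have $j$ edges.

At each vertex equally many edges enter and leave, so $j/2$ edges point to the left. Each of these separates a block of $\mathcal K$ from a successor that is not open. A diamond has two lower edges, so at least $j/4$ such successors occur.

The blocks bordering the component form an animal $\Gamma\ni0$ with $n_1\le|\Gamma|\le2j$. At least $|\Gamma|/8$ of them have positive time index and are not open. By Lemma 3, if $n_1$ is large enough, depending on $F$, at least $|\Gamma|/16$ are fertile and fail. Among these, $c|\Gamma|$ are at mutual distances at least 10.

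Summing Lemma 6 over animals and their subsets, the conditional probability that $\mathcal K$ is finite is at most

$$
\sum_{n\ge n_1}(2Cq^c)^n,
$$

where $c,C$ are purely combinatorial. This is less than 1 for small $q$, which proves Theorem 1(b). ∎

## 6 Dynamic Clustering

We now prove Theorem 2. Take $r$ and $a$ from Lemma 4, assume $k_2\le a/4$, and put $\bar A(x,t)=E^FA_t(x)$. By Jensen's inequality,

$$
\partial_t\bar A\le(\mathcal H_t+V+2k_2)\bar A-2k_2\bar A^2\le\Big(\mathcal H_t+\frac a2\Big)\bar A+\frac{V^2}{8k_2}.
$$

Duhamel's formula and (5) give

$$
\bar A(x,t)\le|A_0|e^{-at/2}+\frac C{k_2}\int_0^t\sum_ye^{-a(t-v)/2-a|x-y|}N(y,v)\,dv.\tag{14}
$$

The population is thus exponentially localized around places where $m$ catalysts have recently met.

Let $s=(4/a)\log(1/k_2)$, and let $\mathcal N$ be the event that $N>0$ somewhere in $B(x,s)\times[t-s,t]$. From the first such time, $m$ of the catalysts responsible remain at rest for a further time $T$ with probability $e^{-2dm}$. Since $EN\le C\rho^m$,

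$$
e^{-2dm}\,T\,P(\mathcal N)\le E\int_{t-s}^{t+T}\sum_{y\in B(x,s)}N(y,v)\,dv\le C\rho^ms^d(s+T).
$$

Outside $\mathcal N$, only points with $t-v>s$ or $|x-y|>s$ contribute to the integral in (14). Their mean contribution is at most $C\rho^me^{-as/4}/k_2=C\rho^m$. Therefore

$$
P(A_t(x)>0)\le|A_0|e^{-at/2}+C\rho^ms^d(1+D_Fs),
$$

which proves Theorem 2. ∎

Finally, suppose $(m-1)k_1G<1<mk_1G$, and let $k_2\to0$ with $\log(1/k_2)\ll\log(1/D_F)\le c/k_2$. Then $R\asymp\log(1/D_F)$. In the whole range

$$
C\big(\log(1/D_F)\big)^{-d/m}\le\rho\ll\big(\log(1/k_2)\big)^{-d/m},
$$

the population survives with positive probability, while the long-time probability that any given site is occupied tends to zero. The density field approach predicts extinction throughout this range. This is a rigorous form of the dynamic clustering observed in [1].
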